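\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\renewcommand{\Re}{\mathop\mathrm{Re}\nolimits}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[Zeros of the Bernoulli polynomials of the second kind]{An exact equation for the zeros of the Bernoulli polynomials of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\v{S}tampach proved that the Bernoulli polynomials of the second kind have only real and simple zeros, and found asymptotic expansions of the small, large, and middle ones. We give a short proof of these results from one identity, obtained by a single integration by parts. It shows that, at a zero $x$, the number $\pi\cot\pi x$ is an average of an elementary combination of Digamma functions over $[x,x+1]$. Watson's lemma, Laplace's method, and the Hurwitz theorem are not needed. The proof also yields an asymptotic formula that is uniform over all zeros.
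\end{abstract}

\maketitle

\section{Introduction}

The generating function
\begin{equation}
 \frac{t}{\log(1+t)}(1+t)^{x}=\sum_{n=0}^{\infty}b_{n}(x)\frac{t^{n}}{n!},\quad |t|<1,
\label{eq:gen}
\end{equation}
determines monic polynomials $b_n$, known as the Bernoulli polynomials of the second kind. We use N\"orlund's notation~\cite{norlund24}, in which $B_{n}^{(n)}(x)=b_{n}(x-1)$.

The zeros of $B_n^{(n)}$ were studied by \v{S}tampach~\cite{stampach}. His main result has four parts:
\begin{enumerate}
\item[(A)] the zeros are real, simple, and symmetric about $n/2$, and they interlace with the integers and lie in specified halves of the unit intervals~\cite[Thms.~1 and~14]{stampach};
\item[(B)] the small and large zeros have expansions in $1/\log n$~\cite[Thm.~10, Rem.~11]{stampach};
\item[(C)] the zeros near $\alpha n$, $0<\alpha<1$, have explicit limits modulo~$1$~\cite[Cor.~20]{stampach};
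\item[(D)] the middle zeros have expansions in $1/n$~\cite[Thm.~25]{stampach}.
\end{enumerate}
He derives (B)--(D) from three separate asymptotic expansions of the polynomials. These are obtained by Watson's lemma and by two versions of Laplace's method. The expansion used for~(B) goes back to N\"orlund~\cite{norlund61}; see also Nemes~\cite{nemes} for a special case. Later, Paris~\cite{paris} expanded $B_n^{(n)}(nz)$ completely by steepest descents. Dong and Zhao~\cite{dongzhao} extended the reality of the zeros to all real orders $a\geq n$, keeping the original argument for $a=n$. We know of no other proof of (B)--(D).

The purpose of this note is to prove (A)--(D) directly, without first expanding the polynomials. We write $B_n^{(n)}$ as a multiple of the Wronskian of $\sin\pi x$ and a positive convex function $A$ (Lemma~\ref{lem:wronskian}). This gives~(A), together with the exact equation
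\[
 \pi\cot\pi x=\frac{A'(x)}{A(x)}
\]
for the zeros (Theorem~\ref{thm:real}). The right-hand side is an average of a slowly varying function over an interval of length one. Replacing the average by a single value gives a formula for all zeros at once (Theorem~\ref{thm:uniform}), which appears to be new and contains~(B) (Corollary~\ref{cor:small}). The same replacement proves~(C) with an error term (Theorem~\ref{thm:bulk}), and one correction to it proves~(D) (Theorem~\ref{thm:middle}).

The ingredients have precedents. The factorization~\eqref{eq:PW} below occurs in the proof of~\cite[Thm.~13]{stampach}. Lemma~\ref{lem:wronskian} is equivalent to that theorem, which is an integral representation due to Blagouchine~\cite{blagouchine}; see Remark~\ref{rem:beta}. The limiting form of the equation above appears in the proof of~\cite[Cor.~20]{stampach}. Locating zeros through a cotangent equation is the classical way to treat the negative zeros of the Digamma function, cf.~\cite[Sec.~5.4(iii)]{dlmf}. What we add is the exact equation at finite $n$ and its reading as an average.

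The proof of (A)--(D) is complete at the end of Section~\ref{sec:middle}. In the remaining two subsections we show that the expansions of the polynomials themselves also have short proofs (Theorems~\ref{thm:edge}--\ref{thm:outer}). The note closes with a comparison of the two approaches.

\section{Zeros and asymptotic behavior of the Bernoulli polynomials of the second kind}

We begin with the classical facts that will be used. Throughout, $n\in\N$. Since $t/\log(1+t)=\int_0^1(1+t)^s\,\dd s$, comparison of coefficients in~\eqref{eq:gen} gives
\begin{equation}
 B_{n}^{(n)}(x)=\int_{0}^{1}P(x+s)\,\dd s,\quad\mbox{ where }\quad P(t):=\prod_{j=1}^{n}(t-j).
\label{eq:int}
\end{equation}
As $P(n+1-t)=(-1)^nP(t)$, we have $B_n^{(n)}(n-x)=(-1)^nB_n^{(n)}(x)$. By Euler's reflection formula,
\begin{equation}
 (-1)^{n}P(t)=\frac{\Gamma(n+1-t)}{\Gamma(1-t)}=\frac{\sin\pi t}{\pi}\,W(t),\quad\mbox{ where }\quad W(t):=\Gamma(t)\Gamma(n+1-t).
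\label{eq:PW}
\end{equation}
With $\psi=\Gamma'/\Gamma$, we put
\[
 \varphi(t):=\frac{W'(t)}{W(t)}=\psi(t)-\psi(n+1-t).
\]
The series $\psi'(t)=\sum_{j\geq0}(t+j)^{-2}$ shows that $\psi'$ is decreasing on $(0,\infty)$ and that $0<\psi'(t)\leq t^{-1}+t^{-2}$ there. We also need the standard estimates~\cite[Secs.~5.11 and~5.15]{dlmf}
\begin{equation}
 \psi(t)=\log t+O(t^{-1}),\qquad \psi'\!\left(t+\tfrac12\right)=t^{-1}+O(t^{-3}),\qquad t\to+\infty.
\label{eq:psi}
\end{equation}
The function $\arccot$ takes its values in $(0,\pi)$.

\subsection{Real and simple zeros}

For $0<\Re x<n$, define the analytic function
\[
 A(x):=\int_{0}^{1}W(x+s)\sin\pi s\,\dd s.
\]

\begin{lem}\label{lem:wronskian}
For $0<\Re x<n$, one has
\begin{equation}
 (-1)^{n}\pi^{2}B_{n}^{(n)}(x)=\pi A(x)\cos\pi x-A'(x)\sin\pi x.
\label{eq:wronskian}
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:int}, \eqref{eq:PW}, and the addition formula for the sine,
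\[
 (-1)^{n}\pi B_{n}^{(n)}(x)=A(x)\cos\pi x+\sin\pi x\int_{0}^{1}W(x+s)\cos\pi s\,\dd s.
\]
An integration by parts shows that the last integral is $-A'(x)/\pi$.
\end{proof}

For real $x\in(0,n)$, the weight $W(x+s)\sin\pi s$ is positive on $0<s<1$. We denote the average with respect to it by
\[
 \langle f\rangle:=\frac{1}{A(x)}\int_{0}^{1}f(s)\,W(x+s)\sin\pi s\,\dd s.
\]

\begin{thm}\label{thm:real}
The polynomial $B_n^{(n)}$ has $n$ real and simple zeros $x_1^{(n)}<\dots<x_n^{(n)}$. They satisfy $x_k^{(n)}+x_{n+1-k}^{(n)}=n$ and
\[
 k-\tfrac12<x_{k}^{(n)}<k\quad\mbox{ for }1\leq k\leq n/2.
\]
In particular, $k-1<x_k^{(n)}<k$ for all $1\leq k\leq n$. Every zero $x$ solves the equation
\begin{equation}
 \pi\cot\pi x=\big\langle\varphi(x+s)\big\rangle.
\label{eq:exact}
\end{equation}
\end{thm}

\begin{proof}
On $(0,n+1)$, we have $W''=(\varphi^2+\varphi')W>0$ and $W(n+1-t)=W(t)$. So $A$ is strictly convex on $(0,n)$ and symmetric about $n/2$, whence $A'<0$ on $(0,n/2)$.

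Let $1\leq k\leq n/2$. The right-hand side of~\eqref{eq:wronskian} equals $(-1)^kA'(k-\frac12)$ at $x=k-\frac12$ and $(-1)^k\pi A(k)$ at $x=k$. These values have opposite signs, so there is a zero in $(k-\frac12,k)$. The symmetry of $B_n^{(n)}$ supplies the reflections of these zeros in $n/2$ and, for odd $n$, the zero $n/2$. This makes $n$ distinct zeros, which exhausts the degree. None is an integer, so we may divide~\eqref{eq:wronskian} by $A(x)\sin\pi x$. Since $A'(x)/A(x)=\langle\varphi(x+s)\rangle$, we get~\eqref{eq:exact}.
\end{proof}

\subsection{A uniform formula and the small and large zeros}

By symmetry, it is enough to describe the zeros to the left of $n/2$.

\begin{thm}\label{thm:uniform}
Let $1\leq k\leq n/2$ and
\[
 h:=-\varphi(k)=\frac1k+\frac1{k+1}+\dots+\frac1{n-k}.
\]
Then, with an absolute implied constant,
\[
 x_{k}^{(n)}=k-\frac{1}{\pi}\arccot\frac{h}{\pi}+O\left(\frac{1}{k(1+h)^{3}}\right).
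\]
\end{thm}

\begin{proof}
Write $x=x_k^{(n)}=k-\varepsilon$, where $0<\varepsilon<\frac12$, and $g(s):=-\varphi(x+s)$. Then $g(\varepsilon)=h$, and~\eqref{eq:exact} reads $\pi\cot\pi\varepsilon=\langle g\rangle$. For $s\in[0,1]$, both $x+s$ and $n+1-x-s$ are at least $k/2$. Hence $|g'(s)|\leq2\psi'(k/2)\leq12/k$, and
\begin{equation}
 |g(s)-h|\leq\frac{12}{k}|s-\varepsilon|\leq12.
\label{eq:lip}
\end{equation}
We use $u\cot u\leq1$, $0<u<\pi$, twice:
\[
 \langle\varepsilon g\rangle=\pi\varepsilon\cot\pi\varepsilon\leq1,\qquad
 \langle sg\rangle=1+\langle\pi s\cot\pi s\rangle\leq2.
\]
The second equality is an integration by parts in $-\int_0^1W'(x+s)\,s\sin\pi s\,\dd s$. As $g\geq h-12$, it follows that $(h-12)\langle s+\varepsilon\rangle\leq3$. Also $\langle s+\varepsilon\rangle\leq\frac32$, so $(1+h)\langle s+\varepsilon\rangle\leq23$. Averaging~\eqref{eq:lip} now gives
\[
 |\langle g\rangle-h|\leq\frac{12}{k}\langle s+\varepsilon\rangle=O\left(\frac{1}{k(1+h)}\right).
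\]
Finally, $\varepsilon=F(\langle g\rangle)$ with $F(y):=\pi^{-1}\arccot(y/\pi)$, and $|F'(y)|=(\pi^2+y^2)^{-1}=O((1+h)^{-2})$ for $|y-h|\leq12$. The mean value theorem completes the proof.
\end{proof}

\begin{cor}\label{cor:small}
For fixed $k\in\N$ and $n\to\infty$,
\[
 x_{k}^{(n)}=n-x_{n+1-k}^{(n)}=k-\frac{1}{\log n}-\frac{\psi(k)}{\log^{2}n}+O\left(\frac{1}{\log^{3}n}\right).
\]
\end{cor}

\begin{proof}
Here $h=\log n-\psi(k)+O(1/n)$ by~\eqref{eq:psi}, and $\pi^{-1}\arccot(h/\pi)=1/h+O(h^{-3})$.
\end{proof}

\subsection{The zeros near $\alpha n$ and the middle zeros}\label{sec:middle}

For $\alpha\in(0,1)$, put $\tau_\alpha:=\log\frac{\alpha}{1-\alpha}$.

\begin{thm}\label{thm:bulk}
For fixed $\alpha\in(0,1)$ and $\ell\in\Z$, and $n\to\infty$,
\[
 x_{\lfloor\alpha n\rfloor+\ell}^{(n)}-\lfloor\alpha n\rfloor=\ell-1+\frac{1}{\pi}\arccot\frac{\tau_{\alpha}}{\pi}+O\left(\frac1n\right).
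\]
\end{thm}

\begin{proof}
Let $k=\lfloor\alpha n\rfloor+\ell$ and $x=x_k^{(n)}\in(k-1,k)$. By~\eqref{eq:psi}, $\varphi(x+s)=\tau_\alpha+O(1/n)$ uniformly in $s\in[0,1]$. So~\eqref{eq:exact} gives $\pi\cot\pi x=\tau_\alpha+O(1/n)$, and it remains to apply $\arccot$.
\end{proof}

Near the center, $\varphi$ is linear up to $O(n^{-3})$. Only the mean of $s$ is therefore needed in~\eqref{eq:exact}, and both parities of $n$ can be treated together.

\begin{thm}\label{thm:middle}
If $n\to\infty$ and $d:=k-(n+1)/2$ stays bounded, then
\begin{equation}
 x_{k}^{(n)}=k-\frac12-\frac{4d}{\pi^{2}n}-\frac{4(\pi^{2}-12)d}{\pi^{4}n^{2}}+O\left(\frac{1}{n^{3}}\right).
\label{eq:middle}
\end{equation}
In particular, for fixed $j\in\Z$ and $m\to\infty$,
\begin{align*}
 x_{m+j}^{(2m)}&=m+j-\frac12-\frac{2j-1}{\pi^{2}m}-\frac{(2j-1)(\pi^{2}-12)}{2\pi^{4}m^{2}}+O\left(\frac1{m^{3}}\right),\\
 x_{m+j+1}^{(2m+1)}&=m+j+\frac12-\frac{2j}{\pi^{2}m}+\frac{12j}{\pi^{4}m^{2}}+O\left(\frac1{m^{3}}\right).
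\end{align*}
\end{thm}

\begin{proof}
Put $N:=(n+1)/2$. For bounded real $y$, \eqref{eq:psi} gives
\[
 \varphi'(N+y)=\frac{1}{n/2+y}+\frac{1}{n/2-y}+O(n^{-3})=\frac4n+O(n^{-3}).
\]
Since $\varphi(N)=0$, two integrations yield
\[
 \varphi(N+y)=\frac{4y}{n}+O(n^{-3}),\qquad \frac{W(N+y)}{W(N)}=1+\frac{2y^{2}}{n}+O(n^{-2}).
\]
Write $x=x_k^{(n)}=k-\frac12+\delta$, where $|\delta|<\frac12$, and set $z:=d+\delta$ and $u:=s-\frac12$. Then $x+s=N+z+u$ and $\sin\pi s=\cos\pi u$. The even probability density $\frac\pi2\cos\pi u$ on $[-\frac12,\frac12]$ has the second moment $v=\frac14-\frac{2}{\pi^2}$. Therefore
\[
 \langle u\rangle=\frac{\frac\pi2\int_{-1/2}^{1/2}u\left(1+\frac2n(z+u)^2\right)\cos\pi u\,\dd u+O(n^{-2})}{1+O(n^{-1})}=\frac{4vz}{n}+O(n^{-2}),
\]
and~\eqref{eq:exact} becomes
\[
 -\pi\tan\pi\delta=\frac4n\big(z+\langle u\rangle\big)+O(n^{-3})=\kappa(d+\delta)+O(n^{-3}),\qquad \kappa:=\frac4n+\frac{16v}{n^{2}}.
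\]
Thus $\delta=O(1/n)$, and the left-hand side is $-\pi^2\delta+O(n^{-3})$. Solving the resulting linear equation, we get
\[
 \delta=-\frac{\kappa d}{\pi^{2}+\kappa}+O(n^{-3})=-\frac{4d}{\pi^2n}-\left(\frac{16v}{\pi^2}-\frac{16}{\pi^4}\right)\frac{d}{n^2}+O(n^{-3}),
\]
which is~\eqref{eq:middle}. The special cases are $n=2m$, $d=j-\frac12$ and $n=2m+1$, $d=j$. In the latter, use $4/n=2/m-1/m^2+O(m^{-3})$.
\end{proof}

This proves (A)--(D).

\subsection{The polynomials near the edges and in the oscillatory region}

We now turn to the expansions of $B_n^{(n)}$ in~\cite[Thms.~6, 18, 23, and~33]{stampach}. We use Stirling's series in the form~\cite[Eq.~5.11.8]{dlmf}
\begin{equation}
 \log\Gamma(T+y)\sim\left(T+y-\tfrac12\right)\log T-T+\tfrac12\log2\pi+\sum_{j=2}^{\infty}\frac{(-1)^{j}B_{j}(y)}{j(j-1)T^{j-1}},
\label{eq:stirling}
\end{equation}
as $T\to+\infty$, locally uniformly in $y\in\C$. Here $B_j$ are the ordinary Bernoulli polynomials. By Cauchy's formula, locally uniform expansions of analytic functions may be differentiated termwise.

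The first proof is that of~\cite[Thm.~6]{stampach} with its two auxiliary lemmas removed.

\begin{thm}\label{thm:edge}
Let $c(z):=1/\Gamma(1-z)$. As $n\to\infty$, locally uniformly in $z\in\C$,
\[
 (-1)^{n}\frac{n^{z}}{n!}B_{n}^{(n)}(z)\sim\sum_{k=0}^{\infty}\frac{c^{(k)}(z)}{\log^{k+1}n}.
\]
\end{thm}

\begin{proof}
By~\eqref{eq:PW} and~\eqref{eq:stirling}, $(-1)^nn^tP(t)/n!=c(t)+O(1/n)$ locally uniformly in $t$. So, by~\eqref{eq:int}, the left-hand side is $\int_0^1e^{-Ls}c(z+s)\,\dd s+O(1/n)$ with $L:=\log n$. After $m$ integrations by parts, this integral becomes
\[
 \sum_{k=0}^{m-1}\frac{c^{(k)}(z)-n^{-1}c^{(k)}(z+1)}{L^{k+1}}+\frac{1}{L^{m}}\int_0^1e^{-Ls}c^{(m)}(z+s)\,\dd s,
\]
and the last term is $O(L^{-m-1})$.
\end{proof}

In the oscillatory region, it suffices to insert Stirling's series into Lemma~\ref{lem:wronskian}.

\begin{thm}\label{thm:osc}
Fix $\alpha\in(0,1)$ and put $\theta:=\pi(z+\alpha n)$. As $n\to\infty$, locally uniformly in $z\in\C$,
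\[
 \frac{(-1)^{n}\sqrt{n}\,B_{n}^{(n)}(z+\alpha n)}{n!\,\alpha^{\alpha n}(1-\alpha)^{(1-\alpha)n}}
 =\sqrt{\frac{2}{\pi}}\,\frac{\alpha^{z-1/2}}{(1-\alpha)^{z+1/2}}\,
 \frac{\pi\cos\theta-\tau_{\alpha}\sin\theta}{\pi^{2}+\tau_{\alpha}^{2}}+O\left(\frac1n\right).
\]
\end{thm}

\begin{proof}
By~\eqref{eq:stirling}, $W(\alpha n+y)=M\left(e^{\tau_\alpha y}+O(1/n)\right)$ locally uniformly in $y$, where
\[
 M:=n!\sqrt{2\pi/n}\;\alpha^{\alpha n-1/2}(1-\alpha)^{(1-\alpha)n+1/2}.
\]
Since $\int_0^1e^{\tau s}\sin\pi s\,\dd s=\pi(1+e^{\tau})/(\pi^2+\tau^2)$, it follows that
\[
 \frac{A(\alpha n+z)}{M}=\frac{\pi e^{\tau_\alpha z}}{(1-\alpha)(\pi^{2}+\tau_\alpha^{2})}+O\left(\frac1n\right).
\]
Substitute this and its derivative into~\eqref{eq:wronskian}.
\end{proof}

For $\alpha=1/2$ we keep all terms. Define polynomials $r_k$ by the formal identity
\[
 \sum_{k=0}^{\infty}r_{k}(y)w^{k}=\exp\sum_{m=1}^{\infty}\frac{4^{m}B_{2m}(\frac12+y)-B_{2m}(0)}{2m(2m-1)}\,w^{2m-1},
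\]
and put $a_k(z):=\int_{-1/2}^{1/2}r_k(z+u)\cos\pi u\,\dd u$. For example, $a_0=\frac2\pi$ and $a_1(z)=\frac2\pi\left(2z^2+\frac14-\frac4{\pi^2}\right)$.

\begin{thm}\label{thm:half}
Put $\theta:=\pi(z+n/2)$. As $n\to\infty$, locally uniformly in $z\in\C$,
\[
 \frac{(-2)^{n}\sqrt{n}}{n!}B_{n}^{(n)}\left(z+\frac n2\right)\sim\sqrt{\frac{2}{\pi^{3}}}\,\sum_{k=0}^{\infty}\frac{\pi a_{k}(z)\cos\theta-a_{k}'(z)\sin\theta}{n^{k}}.
\]
\end{thm}

\begin{proof}
Add the series~\eqref{eq:stirling} for $\log\Gamma(\frac n2+\frac12\pm y)$, taking $T=n/2$. The terms with odd $j$ cancel, because $B_j(\frac12-y)=(-1)^jB_j(\frac12+y)$. Subtracting the series for $\log n!$ and exponentiating, we find
\[
 \frac{2^n}{n!}\sqrt{\frac{n}{2\pi}}\;W\left(\frac{n+1}{2}+y\right)\sim\sum_{k=0}^{\infty}\frac{r_k(y)}{n^k}.
\]
With the same normalizing factor, $A(n/2+z)$ thus has the expansion $\sum_k a_k(z)n^{-k}$. Now apply~\eqref{eq:wronskian}.
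\end{proof}

\subsection{The polynomials outside the oscillatory region}

Here the midpoint rule takes the place of the saddle point method.

\begin{thm}\label{thm:outer}
As $n\to\infty$, locally uniformly in $z\in\C\setminus[0,1]$ and with principal branches,
\[
 B_{n}^{(n)}(nz)=\frac{n!}{\sqrt{2\pi n}}\,\frac{(z-1)^{n}}{z\log\left(z/(z-1)\right)}\left(\frac{z}{z-1}\right)^{nz+1/2}\left(1+O\left(\frac1n\right)\right).
\]
\end{thm}

\begin{proof}
Let $z$ range over a closed disc $K$ disjoint from $[0,1]$, and put
\[
 \lambda:=\log\frac{z}{z-1}=\int_0^1\frac{\dd u}{z-u}.
\]
The compact convex set $\{z-u: z\in K,\ u\in[0,1]\}$ omits $0$, so a branch of the logarithm can be fixed on a neighborhood of it. Let $u_j:=(j-\frac12)/n$. Taylor's formula and the midpoint rule give, uniformly in $z\in K$ and $s\in[0,1]$,
\[
 \sum_{j=1}^{n}\log\left(z-u_j+\frac{s-\frac12}{n}\right)=n\int_0^1\log(z-u)\,\dd u+\left(s-\tfrac12\right)\lambda+O\left(\frac1n\right).
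\]
By parts, the integral equals $\log(z-1)+z\lambda-1$. Exponentiating, we obtain
\[
 P(nz+s)=(n/e)^{n}(z-1)^{n}e^{(nz-1/2)\lambda}\left(e^{s\lambda}+O(1/n)\right).
\]
Now integrate over $s$. The integral $\int_0^1e^{s\lambda}\,\dd s=e^{\lambda}/(z\lambda)$ is bounded away from zero on $K$, and $(n/e)^n=n!\,(2\pi n)^{-1/2}(1+O(1/n))$.
\end{proof}

\section{Final remarks}

\subsection{The integral representation}

We explain the equivalence mentioned in the introduction.

\begin{rem}\label{rem:beta}
Inserting the Beta integral $W(t)=n!\int_0^\infty u^{t-1}(1+u)^{-n-1}\,\dd u$ into the definition of $A$ and integrating over $s$ first, we get
\[
 A(x)=\pi\,n!\int_0^\infty\frac{u^{x-1}\,\dd u}{(1+u)^{n}(\pi^2+\log^2u)}.
\]
With this expression, \eqref{eq:wronskian} becomes the representation in~\cite[Eq.~(57)]{blagouchine} and~\cite[Thm.~13]{stampach}. In that form the integral over $(0,\infty)$ concentrates as $n\to\infty$, which calls for Laplace's method. Keeping the integral over $[0,1]$ avoids this step.
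\end{rem}

\subsection{Comparison with the original proofs}

For the reality and simplicity of the zeros alone, the count of sign changes in~\cite[Thm.~1]{stampach} is already very short. Theorem~\ref{thm:real} is a count of the same kind, and its advantage is that it gives the localization in half-intervals at the same time. The main simplification lies in (B)--(D), where equation~\eqref{eq:exact} replaces three asymptotic analyses and the subsequent extraction of the zeros.

Theorems~\ref{thm:edge}, \ref{thm:osc}, and~\ref{thm:outer} are the statements of~\cite{stampach} unchanged. Theorem~\ref{thm:half} is the expansion of~\cite[Thm.~23]{stampach} with a different formula for its coefficients. By the uniqueness of asymptotic expansions, applied along $n\equiv0$ and $n\equiv1\pmod 4$, the polynomials used there are
\[
 p_k=\frac{\sqrt2\,4^kk!}{\pi}\,a_k,\qquad q_k=\frac{p_{k+1}'}{2k+2}.
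\]
Their description by Perron's formula in~\cite{stampach} is not rederived here, and it is not needed for the zeros.

\end{document}
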